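\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\HH{{\mathfrak H}}
\def\OO{{\mathcal O}}
\def\gl{{\mathfrak l}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cW{{\mathcal W}}
\def\hf{[\tfrac12]}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\den}{den}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{th:span}}
\newtheorem*{thmB}{Theorem \ref{th:main}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Non-vanishing of lifts modulo primes]
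{Non-vanishing modulo primes of lifts from pairs of elliptic modular forms
to Siegel modular forms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Siegel modular forms, Jacobi forms, Miyawaki lift, modular forms modulo a prime}
\subjclass[2020]{11F46 (primary), 11F33, 11F37, 11F50 (secondary)}

\begin{document}

\begin{abstract}
We show that Hayashida's lift of a pair $(h,g)$ of elliptic eigenforms to a Siegel
modular form of half-integral weight and of even degree at least four, when
suitably normalized, is integral and non-zero modulo every prime $\ell$ which is
at least twice the weight of $h$. In degree six and for one parity of the weight
we need a condition on one Fourier coefficient of $h$. It follows, with no
condition, that the lift never vanishes in these degrees.
The proof uses theta series of supersingular elliptic curves.
\end{abstract}

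\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Hayashida \cite{H} attached to two elliptic eigenforms $h$ and $g$ of
half-integral weight a Siegel cusp form $\cF_{h,g}$ of half-integral weight
and of degree $2n-2$. This generalizes a lift conjectured in \cite{HI} for $n=2$.
His main theorem says that $\cF_{h,g}$ is an eigenform with a prescribed
$L$-function, provided that it is not zero. He checked this proviso by computer
in finitely many cases.

The lift is defined by an integral, so even when it is non-zero it is not clear
which primes divide all of its Fourier coefficients.
In this article we answer this finer question for $n\ge3$.
Away from the primes less than twice the weight of $h$, and with one mild
restriction for $n=4$, the Fourier coefficients have no common
divisor other than the obvious one (Theorem~\ref{th:main}).
The non-vanishing of $\cF_{h,g}$ is a consequence.

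\subsection{}
We now state the results.

Let $n\ge3$ and $k$ be integers, and put $\kappa=k-n$.
We write $S^+_{k-\frac12}$ for the Kohnen plus space of cusp forms of degree one.
Let
\[
 h=\sum_m c(m)q^m\in S^+_{\kappa+\frac12}
\]
be a non-zero Hecke eigenform. A Fourier-Jacobi coefficient of an Ikeda lift of $h$
gives a form $F\in S^+_{k-\frac12}(\Gamma_0^{(2n-1)}(4))$ (see \S\ref{ss:F}).
For even $k$ it is the form used in \cite{H}. We allow odd $k$ as well.
We expand
\[
 F\begin{pmatrix}\tau&0\\0&\omega\end{pmatrix}
 =\sum_{B}f_B(\omega)\,e(B\tau)\qquad(\tau\in\HH_{2n-2},\ \omega\in\HH_1),
\]
where $B$ runs over the positive definite half-integral matrices of size $2n-2$.
Each $f_B$ belongs to $S^+_{k-\frac12}$. The lift of $g\in S^+_{k-\frac12}$ is
\begin{equation}\label{eq:lift}
 \cF_{h,g}(\tau)=\sum_B\langle f_B,g\rangle\,e(B\tau)
 \ \in S^+_{k-\frac12}(\Gamma_0^{(2n-2)}(4)),
\end{equation}
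where $\langle\ ,\ \rangle$ is the Petersson product.

Let $\OO\subset\C$ be the localization of the ring of all algebraic integers at a
prime ideal above a prime number $\ell$, and let $\gl$ be its maximal ideal.
We write $S^+_{k-\frac12}(\OO)$ for the module of forms with coefficients in $\OO$.
We consider the following condition.
\begin{enumerate}
\item[(H)] We have $\ell>2\kappa$. All $c(m)$ lie in $\OO$, and some $c(m)$ is a unit.
If $n=4$ and $k$ is even, then $c(m)$ is a unit for some $m\equiv8,12 \pmod{16}$.
\end{enumerate}

\begin{thmA}
Let $n\ge3$ and assume {\rm(H)}. Then the forms $f_B$ generate
$S^+_{k-\frac12}(\OO)$ as an $\OO$-module.
\end{thmA}

For a non-zero eigenform $g\in S^+_{k-\frac12}$ the $\OO$-module
$\{\langle f,g\rangle\mid f\in S^+_{k-\frac12}(\OO)\}$ is free of rank one.
Let $\Omega_g$ be a generator. If $g$ is integral and non-zero modulo $\gl$,
then $\Omega_g$ is $\langle g,g\rangle$ divided by the congruence number of $g$.
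Our main result is the following.

\begin{thmB}
Let $n\ge3$, and let $h\in S^+_{k-n+\frac12}$ and $g\in S^+_{k-\frac12}$ be
non-zero eigenforms.
\begin{enumerate}
\item Assume {\rm(H)}. Then $\Omega_g^{-1}\cF_{h,g}$ has Fourier coefficients in
$\OO$ and is non-zero modulo $\gl$.
\item Without any assumption, $\cF_{h,g}$ is not identically zero.
For even $k$ it is therefore an eigenform with
\[
 L(s,\cF_{h,g})=L(s,g)\prod_{i=1}^{2n-3}L(s-i,h).
\]
\end{enumerate}
\end{thmB}

For a given $h$, the bound on $\ell$ depends neither on $n$ nor on $g$.
We assume nothing about ordinarity or about residual Galois representations,
and $g$ may be congruent to other eigenforms.

\subsection{About earlier work}
The lift $\cF_{h,g}$ is an analogue of the Miyawaki-Ikeda lift \cite{Ik2}.
Ikeda conjectured a formula for the norm of the latter (see also \cite{Ito}).
Atobe \cite{At} developed the representation theory of both lifts and conjectured
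their non-vanishing. He related this conjecture to the Gan-Gross-Prasad conjecture,
and showed that it propagates from one degree to the next.
Kim and Yamauchi \cite[\S5]{KY} studied $\cF_{h,g}$ for $8\mid 2n-2$.
Using unimodular lattices they reduced its non-vanishing to that of a
Rankin-Selberg integral of half-integral weight, which they left open.
Ishimoto \cite{Is} deduced the conjecture of \cite{HI} from a multiplicity formula.
This gives an eigenform of degree two with the expected $L$-function, but it does
not decide whether the integral \eqref{eq:lift} vanishes.

These works concern characteristic zero. Non-vanishing modulo a prime has been
proved for some theta lifts, for instance for Yoshida lifts in \cite{HN}.
We know of no such result for lifts of Miyawaki type.

\subsection{About the proof}
As in \cite{KY}, we regard $f_B$ as the restriction of a Fourier-Jacobi coefficient
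of lattice index. Instead of unimodular lattices we use lattices which are ramified
at $\ell$, namely modules of homomorphisms between supersingular elliptic curves.
Modulo $\gl$ this produces expressions of the form
\[
 U(Uh\cdot\psi),
\]
where $U$ is Atkin's operator at $\ell$ and $\psi$ is a quaternary theta series.
By varying the lattice we can take for $\psi$ any modular form of weight $\ell+1$
and of level $4$. The modular curve of level $4$ is a projective line, and $U$ is its
Cartier operator. So Theorem~\ref{th:span} becomes an interpolation problem for
polynomials.

Several ingredients are borrowed. The use of residues at supersingular points
comes from Mestre \cite{Me}, and Emerton \cite{Em} proved the integral basis
theorem in prime level. Lemma~\ref{lem:nonzero} is the theta cycle argument of
Tate and Jochnowitz \cite{Jo}; see \cite{ACR} for half-integral weight.
Formula \eqref{eq:phiL} is a local form of B\"ocherer's formula \cite[Satz 7]{Bo},
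which is also used in \cite{H}.

\medskip
\noindent\textit{Remark 1.1.}
Theorem~\ref{th:span} is false without a lower bound on $\ell$
(see \S\ref{s:examples}).

\medskip
\noindent\textit{Remark 1.2.}
Our method needs four variables and gives nothing for $n=2$.
We also do not know whether the last sentence of (H) can be omitted.

\subsection{}
In Sect.~2 we fix notation.
Sect.~3 treats the operators $\theta$ and $U$ on forms of level $4$ modulo $\ell$,
and Sect.~4 determines the images of certain spaces of products under $U$.
In Sect.~5 we show that quaternary theta series give all forms of weight $\ell+1$.
In Sect.~6 we show that congruence conditions at $2$ can be removed by changing
the lattice. The theorems are proved in Sect.~7, and Sect.~8 contains two examples.

\section{Notation and definitions}

We put $e(X)=e^{2\pi\sqrt{-1}\operatorname{tr}X}$, $q=e(\omega)$, $N=2n-2$ and
$\F=\OO/\gl=\overline{\F}_\ell$. Congruences between Fourier series are
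coefficientwise and modulo $\gl$. Since $h\neq0$ we have $\kappa\ge6$.
Until the proof of Theorem~\ref{th:main} we assume (H). In particular $\ell\ge13$.

\subsection{Lattices}
A lattice $L$ carries a positive definite $\Z$-valued quadratic form $Q$, with
bilinear form $(u,v)=Q(u+v)-Q(u)-Q(v)$. The dual $L^\vee$ and $\det L$ refer to
$(\ ,\ )$. Thus the root lattices $A_1$ and $E_7$ have determinant $2$.
For a prime $p$ we put
\[
 r_p(L)=\dim\{v\in L/pL\mid Q(v)=0,\ (v,L/pL)=0\}.
\]

\subsection{The Ikeda lift}\label{ss:ikeda}
For $M\equiv2\kappa\pmod 4$ let $I_M$ be the Ikeda lift of $h$ of degree $M$ and
weight $\kappa+M/2$ \cite{Ik}. We index its Fourier coefficients by lattices $T$ of
rank $M$. Write $(-1)^{M/2}\det T$ as a fundamental discriminant times $f_T^2$.
Kohnen \cite[Theorem 1]{Ko} showed that the $T$-th coefficient is
\begin{equation}\label{eq:kohnen}
 a(T)=\sum_{u\mid f_T}u^{\kappa-1}\varrho(u;T)\,c(\det T/u^2),
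\end{equation}
where $\varrho(u;T)$, denoted by $\phi(u;T)$ there, is an integer which is
multiplicative in $u$. By its explicit definition, $\varrho(p^i;T)$ depends only on
$T\otimes\Z_p$, does not change when hyperbolic planes are added, and vanishes for
$i\ge1$ if $r_p(T)\le1$.

Let $L$ be a lattice of rank $M-1$. For $v\in L^\vee$ and $r>0$ with $r+Q(v)\in\Z$
we put $L_{v,r}=L+\Z(v+v')$, where $v'\perp L$ and $Q(v')=r$.
Then $\det L_{v,r}=2r\det L$. The Fourier-Jacobi coefficient of $I_M$ of index $L$ is
\[
 \phi_L(\omega,z)=\sum_{v\in L^\vee}\phi_{L,v}(\omega)\,e(Q(v)\omega+(v,z)),
 \qquad \phi_{L,v}=\sum_r a(L_{v,r})\,q^r ,
\]
where $z\in L\otimes\C$. The \emph{theta components} $\phi_{L,v}$ have weight
$\kappa+\frac12$ and depend only on $v$ modulo $L$.

\subsection{The form $F$}\label{ss:F}
We put $\Lambda=A_1$ if $k$ is even and $\Lambda=E_7$ if $k$ is odd.
From now on $M=2n-1+\rank\Lambda$. Then $M\equiv2\kappa\pmod4$.
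Let $F_\mu$, $\mu\in(\Lambda^\vee/\Lambda)^{2n-1}$, be the theta components of the
Fourier-Jacobi coefficient of $I_M$ of index $\Lambda$. We put
$F(Z)=\sum_\mu F_\mu(4Z)$. For even $k$ this is the correspondence of \cite{Ib}.
For odd $k$ the discriminant form of $\Lambda$ is opposite to that of $A_1$, and
it is the correspondence of \cite{H2}. In both cases $F$ lies in the plus space.

Let $\vartheta_0,\vartheta_1$ be the Jacobi theta series of the trivial and the
non-trivial class of $\Lambda^\vee/\Lambda$. Let $\cJ$ be the module of Jacobi cusp
forms of degree one, weight $\kappa+M/2$ and index $\Lambda$ with coefficients in
$\OO$. The same correspondence in degree one is an isomorphism
\[
 \cJ\cong S^+_{k-\frac12}(\OO),\qquad
 f_0\vartheta_0+f_1\vartheta_1\mapsto f_0(4\omega)+f_1(4\omega).
\]
Let $L$ be a lattice of rank $M-1$ containing $\Lambda$. As $\Lambda$ is maximal,
it is primitive in $L$. The restriction of $\phi_L$ to $z\in\Lambda\otimes\C$ lies in
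$\cJ$. It corresponds to $f_B$, where $B/4$ is a Gram matrix of $Q$ on the projection
of $L$ to $\Lambda^\perp$. Let $\cN\subset\cJ$ be the $\OO$-span of these
restrictions. Theorem~\ref{th:span} says that $\cN=\cJ$.

\subsection{Modular forms of level $4$}\label{ss:level4}
We put
\[
 x=\sum_{m\in\Z}q^{m^2},\qquad y=\sum_{m\in\Z}q^{(m+\frac12)^2},\qquad
 \delta=xy(x^4-y^4).
\]
The modular forms of weight $d/2$ on $\Gamma(4)$, with the multiplier of $x^d$ and
with coefficients in $\OO$, are the homogeneous polynomials of degree $d$ in
$\OO[x,y]$. The cusp forms are the multiples of $\delta$. The function $t=y/x$ is a
coordinate on $X(4)=\mathbb P^1$. The group $\Mp_2(\Z)$ acts by linear substitutions
over $\OO$. On $X(4)$ it acts through the octahedral group generated by
$t\mapsto\sqrt{-1}\,t$ and $t\mapsto(1-t)/(1+t)$. Every orbit has at least six points,
also modulo $\gl$. The theta components of a Jacobi form whose index has
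determinant $2$, or is $A_1^3$, are polynomials of this kind.

We will use the $q$-expansion principle \cite[\S1.6]{Ka}: if a modular form of
$2$-power level has coefficients in $\OO$ (resp.\ in $\gl$), then so do its transforms
under $\Mp_2(\Z)$. The case of half-integral weight follows on multiplying by $x$.

\section{The operators $\theta$ and $U$ modulo $\ell$}\label{s:thetaU}

Let $R=\F[x,y]$, let $R_d$ be its part of degree $d$, and let $S_d=\delta R_{d-6}$.
An element of $R_d$ is determined by its $q$-expansion, and we often identify the two.
Let $A\in R_{2\ell-2}$ and $A'\in R_{2\ell+2}$ be the reductions of the normalized
Eisenstein series $E_{\ell-1}$ and $E_{\ell+1}$. Their $q$-expansions are $1$ and
$E_2$. The zeros of the Hasse invariant $A$ are simple, and $A$ is prime to
$\delta A'$. We call a point of $X(4)$ over $\F$ a \emph{cusp},
\emph{supersingular} or \emph{ordinary} according as it is a zero of $\delta$,
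of $A$, or of neither.

The operator $\theta=q\,d/dq$ is induced by the derivation of $R$ given by
\[
 \theta f=A\,\partial f+\tfrac d{24}A'f\ \in S_{d+2\ell+2}\qquad(f\in R_d).
\]
Here $\partial$ is the Serre derivative, with $24\,\partial x=5xy^4-x^5$ and
$24\,\partial y=5x^4y-y^5$. The derivation $\theta$ commutes with $\Mp_2(\Z)$, and
\begin{equation}\label{eq:thetat}
 \theta A=0,\qquad \theta t=A\delta/(4x^2).
\end{equation}
On series with exponents in $\Z\hf$ we define
$U\big(\sum a_rq^r\big)=\sum a_{\ell r}q^r$. We have $U\theta=0$, and
$U(x^\ell f)=x\,Uf$, $U(y^\ell f)=y\,Uf$.

\begin{lemma}\label{lem:cartier}
Let $m\ge2$. Then $U$ maps $S_{m\ell+4}$ onto $S_{m+4}$. It maps
$\Mp_2(\Z)$-stable subspaces to $\Mp_2(\Z)$-stable subspaces.
\end{lemma}
\begin{proof}
The map $f\,dq/q\mapsto(Uf)\,dq/q$ is the $\F$-linear extension of the Cartier
operator of $\F_\ell((q^{1/4}))=\F_\ell((t))$. If $i+j=m\ell$ and $i,j\ge1$, then
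$\delta x^{i-1}y^{j-1}dq/q=4x^{m\ell}t^j\,dt/t$ by \eqref{eq:thetat}. Hence
\[
 U(\delta x^{i-1}y^{j-1})=
 \begin{cases}\delta x^{i/\ell-1}y^{j/\ell-1}&\text{if }\ell\mid j,\\
 0&\text{otherwise.}\end{cases}
\]
This proves the first statement. It also shows that $P\mapsto\delta^{-1}U(\delta P)$
is the $\F$-linear Cartier operator on the forms $P\,dx\wedge dy$. Up to a scalar,
this operator intertwines a linear substitution with its Frobenius conjugate.
The octahedral group is stable under Frobenius, and the second statement follows.
\end{proof}

For a non-zero homogeneous $Y\in R$, let $o(Y)$ be the number of its distinct
ordinary zeros.

\begin{lemma}\label{lem:interp}
Let $d'$ be an integer with $\deg Y+o(Y)\le d'+1$. Assume that all zeros of $Y$
have multiplicity less than $\ell$. Assume also that $\ell\nmid d'+2j$ whenever
$j\ge0$ is less than the multiplicity of a supersingular zero of $Y$. Then
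\[
 S_{d'+2\ell+2}\subset YR+\theta R_{d'} .
\]
\end{lemma}
\begin{proof}
Let $P$ be a zero of $Y$ of multiplicity $m$, and let $\varphi$ of degree $d'$
vanish at $P$ to the exact order $j$.

If $P$ is ordinary and $1\le j\le m$, then $\theta\varphi$ has exact order $j-1$,
by \eqref{eq:thetat}.
If $P$ is a cusp and $1\le j<m$, then $\theta\varphi$ has exact order $j$. At
infinity this is clear from the $q$-expansion, and the cusps form one orbit.
If $P$ is supersingular and $0\le j<m$, we write $\varphi=A^j\varphi_1$ near $P$.
Then $\deg\varphi_1\equiv d'+2j\pmod\ell$, and
\[
 \theta\varphi\equiv\tfrac1{24}(d'+2j)A'\varphi\pmod{A^{j+1}}.
\]
So $\theta\varphi$ has exact order $j$. In the last two cases $\theta$ never lowers
the order of vanishing.

Let $f\in S_{d'+2\ell+2}$. It follows that $f-\theta\varphi$ is divisible by $Y$ as
soon as $\varphi$ has suitably prescribed jets. The jets have length $m+1$ at the
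ordinary zeros and length $m$ at the other zeros. Their total length is at most
$d'+1$, so they are attained by a binary form of degree $d'$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $d\ge2\ell+1$ and $0\le i<\ell$ satisfy $d+i(2\ell-2)=m\ell+4$.
Then $U(S_d)=S_{m+4}$.
\end{lemma}
\begin{proof}
Put $d_j=d+j(2\ell-2)$. For $0\le j<i$ we have
$d_j-4\equiv2(i-j)\not\equiv0\pmod\ell$. Lemma~\ref{lem:interp} with $Y=A$ gives
$S_{d_{j+1}}=AS_{d_j}+\theta R_{d_j-4}$. Hence $U(S_{d_{j+1}})=U(S_{d_j})$, and
we conclude by Lemma~\ref{lem:cartier}.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The operator $U$ is an injective map from $S_{2\kappa+1}$ to $S_{2\kappa+\ell}$.
It maps $\Mp_2(\Z)$-stable subspaces to $\Mp_2(\Z)$-stable subspaces.
\end{lemma}
\begin{proof}
Multiplication by $A^{\kappa+(\ell-3)/2}$ maps $S_{2\kappa+1}$ into $S_{m\ell+4}$
with $m=2\kappa+\ell-4$. By Lemma~\ref{lem:cartier} only the injectivity remains.

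Suppose that $f\ne0$ and $Uf=0$. Then $\theta^{\ell-1}f$ and $f$ have the same
$q$-expansion. Let $w_i$ be the degree of $\theta^if$ after all factors $A$ have been
removed. Then $w_{\ell-1}=w_0=2\kappa+1\le\ell$. If $\ell\nmid w_i$, then
$w_{i+1}=w_i+2\ell+2$. The first index with $\ell\mid w_i$ is $i_0=(\ell-w_0)/2$, and
\[
 w_{i_0+1}=w_{i_0}+2\ell+2-u(2\ell-2)=(2\ell+4-w_0)+(i_0+1-u)(2\ell-2)
\]
for some $u\ge1$. Since $w_{i_0+1}\ge0$ and $w_0>6$, we have $u\le i_0+1$.
Now $w_{i_0+1}\equiv2(u+1)\pmod\ell$. So the next index with $\ell\mid w_i$ is
$i_0+\ell-u\ge\ell-1$. Hence $w_{\ell-1}=w_0+(\ell+1-u)(2\ell-2)>w_0$,
a contradiction.
\end{proof}

\section{Images of products under $U$}\label{s:images}

In this section $\cH_0\subset S_{2\kappa+1}$ is a non-zero $\Mp_2(\Z)$-stable
subspace. We put
\[
 \cH=U\cH_0\subset S_{d_1},\qquad d_1=2\kappa+\ell<2\ell .
\]
By Lemma~\ref{lem:nonzero}, $\cH$ is non-zero and stable. Let $Z$ be the greatest
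common divisor of its elements. The divisor of $Z$ is invariant under the octahedral
group. So its multiplicities are at most $d_1/6<\ell/3$. As $\kappa<\ell/2$, it
follows that every divisor $Y$ of $Z$ satisfies the two assumptions on multiplicities
in Lemma~\ref{lem:interp}, provided that
\begin{equation}\label{eq:dprime}
 d'\equiv2\kappa\ \text{ or }\ 2\kappa+2\pmod\ell .
\end{equation}
Two general elements of $\cH$ have greatest common divisor $Z$. Hence
\begin{equation}\label{eq:ideal}
 \cH R_e=ZR_{e+d_1-\deg Z}\qquad(e\ge d_1),
\end{equation}
where a product of two spaces means the span of the products.

\begin{prop}\label{prop:large}
We have $U(\cH R_{4\ell+2})=S_{2\kappa+7}$ and $U(\cH R_{4\ell+4})=S_{2\kappa+9}$.
\end{prop}
\begin{proof}
Let $e=4\ell+2$ or $4\ell+4$, and put $d=d_1+e$ and $d'=d-2\ell-2$. Then
\eqref{eq:dprime} holds, and $\deg Z+o(Z)\le2d_1\le d'$. By Lemma~\ref{lem:interp}
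and \eqref{eq:ideal} we get $S_d=\cH R_e+\theta R_{d'}$. So $U(\cH R_e)=U(S_d)$.
We apply Lemma~\ref{lem:onto} with $i=\kappa-1$ and $i=\kappa$, respectively.
\end{proof}

In degree four only $e=2\ell+2$ will be available, and then $Z$ may have too many
ordinary zeros. We will remove half of them by the following lemma.

\begin{lemma}\label{lem:volcano}
Let $m$ be a non-negative function of finite support on the isomorphism classes of
ordinary elliptic curves over $\F$. Then
\[
 \sum_{(E,C)}\min\big(m(E),m(E/C)\big)\le\frac12\sum_{(E,C)}m(E),
\]
where $(E,C)$ runs over the classes of ordinary curves with a cyclic subgroup of
order $4$.
\end{lemma}
\begin{proof}
For each isogeny class in whose CM field $2$ splits, we choose a prime
$\mathfrak p\mid2$. Call a $2$-isogeny \emph{downward} if it raises the conductor of
the endomorphism ring, or if this conductor is odd and the kernel is
$E[\mathfrak p]$. By \cite[Proposition 23]{Kl}, at least two of the three
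$2$-isogenies from a given curve are downward, and at most one of them is dual to a
downward isogeny.

The pairs $(E,C)$ have no automorphisms other than $\pm1$. They correspond to the
triples $(E',C_1,C_2)$ with distinct subgroups $C_i$ of order $2$, by
$E=E'/C_1$ and $E/C=E'/C_2$. We put $w(E)=2/|\Aut E|$.
Let $m_1\le m_2\le m_3$ be the values of $m$ on the three quotients of $E'$.
The contribution of $E'$ to the left-hand side is
\[
 w(E')(4m_1+2m_2)\le3w(E')(m_1+m_2)\le3w(E')\sum m(E'/C'),
\]
where $C'$ runs over the kernels of the downward isogenies from $E'$.
Summing over $E'$ and passing to dual isogenies, we see that the left-hand side is at
most $3\sum_Ew(E)m(E)$. This is the right-hand side.
\end{proof}

Let $R^0=\F[x,y^4]$ be the subring of forms with integral exponents, and put
$R^0_d=R^0\cap R_d$ and $S^0_d=R^0\cap S_d$.

\begin{prop}\label{prop:four}
Let $\mathcal I$ be the span of the series $f(\omega)$ and $f(4\omega)$ with
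$f\in\cH R_{2\ell+2}$. Then $U\mathcal I$ contains $S^0_{2\kappa+5}$.
\end{prop}
\begin{proof}
Put $d=d_1+2\ell+2$. The map $(\sigma f)(\omega)=f(\omega/4)$ sends $R^0_d$ into $R_d$,
since $\sigma x=x+y$ and $\sigma y^4=8xy(x^2+y^2)$. By \eqref{eq:ideal},
$\mathcal I$ contains the two spaces
\[
 J_1=\{f\in R^0_d\mid Z\text{ divides }f\},\qquad
 J_2=\{f\in R^0_d\mid Z\text{ divides }\sigma f\}.
\]
After removing a fixed power of $x$, we identify $R_d^0$ with the space of binary forms
of degree $\lfloor d/4\rfloor$ in $x^4$ and $y^4$. Their zeros are points of $X_0(4)$.
Then $J_i$ consists of the multiples of a binary form $Z_i$, which we describe.

Write $Z=\delta^aZ^\circ$ with $Z^\circ$ prime to $\delta$. The multiplicity of
$Z^\circ$ at a point of $X(4)$ depends only on the underlying elliptic curve $E$.
We denote it by $m(E)$. The two maps $X(4)\to X_0(4)$ given by $\omega\mapsto\omega$
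and $\omega\mapsto\omega/4$ have degree $4$ and are unramified outside the cusps.
Hence $Z_1$ and $Z_2$ have multiplicities $m(E)$ and $m(E/C)$ at a non-cuspidal point
$(E,C)$. Each of them has $\frac14\deg Z^\circ$ non-cuspidal zeros, and has multiplicity
at most $a$ at each of the three cusps. So their least common multiple has degree at most
\[
 \tfrac12\deg Z^\circ+3a=\tfrac12\deg Z\le\tfrac12d_1\le\lfloor d/4\rfloor .
\]
Therefore $J_1+J_2$ consists of all multiples of $\gcd(Z_1,Z_2)$.

Let $Y$ be the divisor of $Z$ which has multiplicity $\min(m(E),m(E/C))$ at the ordinary
points of $X(4)$ above $(E,C)$, and the same multiplicity as $Z$ elsewhere.
We have shown that $YR\cap R^0_d\subset J_1+J_2$. By Lemma~\ref{lem:volcano},
$Y$ has at most half as many ordinary zeros as $Z$, counted with multiplicity.
Hence $\deg Y+o(Y)\le\deg Z\le d_1$. Lemma~\ref{lem:interp} with $d'=d_1$ gives
$S_d\subset YR+\theta R_{d_1}$.

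The projection to $R^0$ is the average over the substitutions $y\mapsto\sqrt{-1}^{\,j}y$.
It preserves $YR$ and commutes with $\theta$ and $U$. Thus
$S^0_d\subset J_1+J_2+\theta R_{d_1}$. Finally $U(S^0_d)=S^0_{2\kappa+5}$ by
Lemma~\ref{lem:onto} with $i=\kappa-1$.
\end{proof}

\section{Theta series of supersingular elliptic curves}\label{s:theta}

For $b=1,2$ we call a lattice $T$ of rank $4b$ \emph{special} if
$T^\vee/T\cong\F_\ell^2$. Its determinant is a square, so for $p\ne\ell$ the lattice
$T\otimes\Z_p$ is a sum of hyperbolic planes. Let $\Theta_b$ be the $\F$-span of the series
\begin{equation}\label{eq:psi}
 \sum_{v\in T^\vee\hf}\varphi(v)\,q^{\ell Q(v)},
\end{equation}
where $T$ is special of rank $4b$, and $\varphi:T\otimes\Q_2\to\F$ is locally constant
with compact support. These spaces are stable under $\omega\mapsto4^{\pm1}\omega$.

\begin{prop}\label{prop:theta}
We have $R_{2\ell+2}\subset\Theta_1$ and $R_{4\ell+4}\subset\Theta_2$.
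\end{prop}
\begin{proof}
Let $E,E'$ be supersingular elliptic curves over $\F$. The inseparable homomorphisms
$E\to E'$ form a special lattice $T$ for $Q=\deg/\ell$, with $T^\vee=\Hom(E,E')$.
Let $\Theta\subset\Theta_1$ be the span of the series \eqref{eq:psi} for these lattices.
Composition with a $2$-isogeny shows that $\Theta$ is stable under
$\omega\mapsto2^{\pm1}\omega$. It is also stable under restricting the exponents to a
class modulo a power of $2$.

We first treat cusp forms. The map $\psi\mapsto\eta=\psi(4\omega)\,dq/q$ identifies
$S_{2\ell+2}$ with the space of differentials on $X_0(16)\cong X(4)$ which have at most
simple poles at the supersingular points and no other poles. As the genus is zero,
$\eta$ is determined by its residues. So there are $\lambda_P\in\F$ such that the first
Fourier coefficient of every such $\eta$ is $\sum_P\lambda_P\Res_P\eta$.

The Hecke operators $T_m$ act on this space, with $T_2=U_2$ and $T_\ell=U$.
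For supersingular points $P=(E,C)$ and $P'=(E',C')$ we put
\[
 b_m(P,P')=\tfrac12\,\#\{\alpha\in\Hom(E,E')\mid\deg\alpha=m,\ \alpha C=C'\}.
\]
Then $\Res_P(T_m\eta)=\sum_{P'}b_m(P,P')\Res_{P'}\eta$. For $m$ prime to $\ell$ this holds
because the Hecke correspondences are \'etale at these points. For $m=\ell$ it holds
because the Cartier operator permutes residues by Frobenius, which is an involution on
the supersingular points. The general case follows by multiplicativity.
The $m$-th coefficient of $\eta$ is the first coefficient of $T_m\eta$. Hence
\[
 \psi(4\omega)=\sum_{P,P'}\lambda_P\,(\Res_{P'}\eta)\sum_{m\ge1}b_m(P,P')\,q^m .
\]
The condition $\alpha C=C'$ depends only on $\alpha$ modulo $16$, and it excludes
$\alpha=0$. So $\psi\in\Theta$.

Next, by Eichler's mass formula,
\[
 \sum_{E'}\frac1{|\Aut E'|}\sum_{\alpha\in\Hom(E,E')}q^{\deg\alpha}
 =\frac{\ell-1}{24}+\sum_{m\ge1}\sum_{u\mid m,\ \ell\nmid u}u\,q^m\equiv-\frac{E_2}{24}.
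\]
Hence $A'\in\Theta$. We have $3x^4=4E_2(4\omega)-E_2(\omega)$. The other four monomials
of $R_4$ are multiples of
\[
 \sum_{m\text{ odd}}\sigma_1(m)q^{m},\quad\sum_{m\text{ odd}}\sigma_1(m)q^{m/2},\quad
 \sum_{m\equiv\pm1\,(4)}\sigma_1(m)q^{m/4}.
\]
Hence $AR_4\subset\Theta$. Consider the residues of $f\,dq/q$ at the six cusps of $X(4)$.
For $f\in AR_4$ they fill the hyperplane of sum zero. For $f=A'$ they are equal and
non-zero. Thus $R_{2\ell+2}=S_{2\ell+2}+AR_4+\F A'\subset\Theta_1$.

It remains to show that $\Theta_1\Theta_1\subset\Theta_2$. Let $T'$ be the orthogonal
sum of two special lattices of rank $4$. Then $T'^\vee/T'$ is a non-degenerate quadratic
space of dimension $4$ over $\F_\ell$. Each isotropic line $\lambda$ in it defines a
special lattice $T_\lambda\supset T'$, with
$T_\lambda^\vee=\{v\in T'^\vee\mid v\perp\lambda\}$. For $v\in T'^\vee$ the space
$v^\perp\subset T'^\vee/T'$ has dimension at least $3$. By the Chevalley-Warning theorem
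it contains $1\pmod\ell$ isotropic lines. So modulo $\ell$ a sum over $T'^\vee\hf$ equals
the sum over all $\lambda$ of the corresponding sums over $T_\lambda^\vee\hf$.
\end{proof}

\section{Change of the index at the prime $2$}\label{s:two}

In this section $L_0\supset\Lambda$ is a lattice of odd rank $a=M-1$. We assume that
$L_0\otimes\Z_2$ is maximal and that $r_2(L_0)$ is $0$ or $2$. Let $\cW(L_0)$ be the
$\OO$-span of the transforms of $\phi_{L_0}$ under the Jacobi group
$\SL_2(\Z\hf)\ltimes L_0\hf^2$. Its elements are Jacobi forms of $2$-power level.

\begin{prop}\label{prop:two}
If $\Phi\in\cW(L_0)$ is invariant under $\SL_2(\Z)\ltimes\Lambda^2$, then $\Phi$ is an
$\OO$-linear combination of the $\phi_L$ with $L\supset\Lambda$ and $L\hf=L_0\hf$.
In particular its restriction to $z\in\Lambda\otimes\C$ belongs to $\cN$.
\end{prop}
\begin{proof}
In this proof lattices are identified with their completions in $V=L_0\otimes\Q_2$.
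Let $\alpha^{\pm1}$ be the Satake parameters at $2$ of the Shimura correspondent of $h$.
They have absolute value $1$ and are units of $\OO$. Since $\ell\neq3$, we may choose
$\alpha$ so that
\begin{equation}\label{eq:alpha}
 \alpha^2\not\equiv2\ \text{ if }r_2(L_0)=0,\qquad
 \alpha^2\not\equiv\tfrac12\ \text{ if }r_2(L_0)=2 .
\end{equation}
Define $s$ by $X=2^{-s}=\alpha\,2^{-(a+2)/2}$. The representation of $\Sp_M(\Q_2)$
generated by $I_M$ is the irreducible representation induced, without normalization,
from the character $|\det|^s$ of the Siegel parabolic subgroup
\cite[Proposition 3.1, Theorem 1.2]{IY}.

\smallskip
\emph{A model.} Let $G^J=\SL_2(\Q_2)\ltimes H$ be the Jacobi group, where $H$ is the
Heisenberg group with center $\Sym_a(\Q_2)$. Let $\chi$ be the character of this center
defined by $L_0$. For a section $f$ of the induced representation we put
\[
 f^\chi(j)=\int_{\Sym_a(\Q_2)}f(w\,n(\xi)\,j)\,\overline{\chi(\xi)}\,d\xi\qquad(j\in G^J),
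\]
where $w$ is the long Weyl element of $\Sp_a$ and the integral is a stable one.
Since $\chi$ is non-degenerate, only the open Bruhat cell contributes to the
$\chi$-coinvariants. So these coinvariants are the space of functions $f^\chi$, and the
Fourier-Jacobi coefficient of index $L_0$ factors equivariantly through $f\mapsto f^\chi$.

Let $[v]\in H$ be the element which acts by $z\mapsto z+v\omega$. On the left, $f^\chi$ is
invariant under the translations of $z$ and of $\omega$, and it transforms by $|\cdot|^s$
under the diagonal torus. Hence, if $f^\chi$ is right $\SL_2(\Z_2)$-invariant, it is
determined by the function $\varphi(v)=f^\chi([v])$ on $V$. It takes values in $\OO$ if and
only if $\varphi$ does.

\smallskip
\emph{The forms $\phi_L$.} Let $L$ be an integral lattice in $V$. We compute the function
$\varphi_L$ which corresponds to $\phi_L$. A change of basis from $L_0$ to $L$ only
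introduces powers of $2$ and of $X$. So in a basis of $L$, and up to a unit independent of $v$,
\[
 \varphi_L(v)=\int\den\begin{pmatrix}\xi&v\\{}^tv&0\end{pmatrix}^{-s}
 \overline{\chi(\xi)}\,d\xi ,
\]
where $\den$ is the product of the denominators of the elementary divisors.
Put $L_v=L+\Z_2v$. The denominator in the integral is $[L_v:L]^2\den(\xi')$, where $\xi'$
is the matrix of $\xi\in\Sym^2V$ in a basis of $L_v$. So the integral is
$[L_v:L]^{a+1-2s}$ times the Siegel series of $L_v$.

By \cite{Ki} (see also \cite[Theorem 1.3.2, \S5.6]{Ki2}) the Siegel series of $L$ is
$\sum_{L'\supset L}[L':L]^{a+1-2s}G(L')$. Here $L'$ runs over integral lattices, and
\[
 G(L)=(1-X)\big(1+\varepsilon\,2^{(a+r)/2}X\big)\prod_{1\le i<(a+r)/2}(1-2^{2i}X^2),
 \qquad r=r_2(L),
\]
with $\varepsilon=0$ for even $r$ and $\varepsilon=\pm1$ for odd $r$.
Note that $G(L_0)\neq0$. We normalize the spherical section by dividing it by $G(L_0)$,
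and obtain
\begin{equation}\label{eq:phiL}
 \varphi_L=(\text{unit})\cdot\sum_{L'\supset L}[L':L]^{a+1-2s}\,
 \frac{G(L')}{G(L_0)}\,1_{L'} .
\end{equation}
In particular $\varphi_{L_0}$ is a unit times $1_{L_0}$. By M\"obius inversion,
$G(L)G(L_0)^{-1}1_L$ is an $\OO$-linear combination of the $\varphi_{L'}$ with $L'\supset L$.

For $r=0,1,2,3,4$ the quotient of $G(L)$ by its value for $r=0$ is
\[
 1,\quad 1\pm\tfrac{\alpha}{\sqrt2},\quad1-\tfrac{\alpha^2}2,\quad
 \big(1-\tfrac{\alpha^2}2\big)(1\pm\sqrt2\,\alpha),\quad
 \big(1-\tfrac{\alpha^2}2\big)(1-2\alpha^2).
\]
All maximal lattices in $V$ are isometric. If $L$ has cyclic quotient in one of them, then
$r_2(L_0)\le r_2(L)\le r_2(L_0)+2$. By \eqref{eq:alpha}, $G(L)/G(L_0)$ is then a unit.
So for such $L$ the function $1_L$ is an $\OO$-linear combination of the $\varphi_{L'}$
with $L'\supset L$.

\smallskip
\emph{Conclusion.} The form $\Phi$ is the image of an $\OO$-valued function on $G^J$, because
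$\phi_{L_0}$ is. We average this function over $\SL_2(\Z_2)\ltimes(\Lambda\otimes\Z_2)^2$,
which only requires division by $2$ and $3$. So $\Phi$ corresponds to a locally constant
function $\varphi:V\to\OO$ of compact support. By the invariance, $\varphi$ is unchanged
under translation by $\Lambda$ and under multiplication by $\Z_2^\times$, and $\varphi(v)=0$
unless $Q(v)\in\Z_2$ and $(v,\Lambda)\subset\Z_2$.

Thus finitely many maximal lattices $L_i\supset\Lambda$ cover the support of $\varphi$.
We write $\varphi=\sum\varphi_i$, where $\varphi_i$ is supported on $L_i$ and has the same
invariance. We expand $\varphi_i$ in characters of a finite quotient of $L_i/\Lambda$.
The coefficients lie in $\OO$, and they are constant on the generators of each cyclic group
of characters. Hence $\varphi_i$ is an $\OO$-linear combination of functions $1_L$ with
$\Lambda\subset L\subset L_i$ and $L_i/L$ cyclic. This proves the proposition.
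\end{proof}

\section{Fourier-Jacobi coefficients modulo $\ell$ and non-vanishing of lifts}\label{s:main}

We choose $b\in\{1,2\}$ with $4b\le N$, and a lattice $L_1$ which contains
$\Lambda\perp A_1^{N-4b}$ with index a power of $2$.

If $n=4$ and $k$ is even, we take $b=1$ and $L_1=A_1^3$. This lattice is maximal, and
$r_2(L_1)=2$. In all other cases we choose $b$ so that
$\rank\Lambda+N-4b\equiv\pm1\pmod8$. This forces $b=1$ for $N=4,6$, and it is possible for
every $N\ge8$. We then take $L_1$ of determinant $2$. Such a lattice exists because
$A_1^7\subset E_7$, $A_1^8\subset E_8$ and $E_7\perp A_1\subset E_8$.

Let $h_\nu=\sum_rc_\nu(r)q^r$, $\nu\in L_1^\vee/L_1$, be the theta components of the
coefficient $\phi_{L_1}$ of $I_{M-4b}$. Let $\cH_0\subset S_{2\kappa+1}$ be the span of their
reductions. It is $\Mp_2(\Z)$-stable. If $\det L_1=2$, then
$h(\omega)=\sum_\nu h_\nu(4\omega)$ by \eqref{eq:kohnen}. If $L_1=A_1^3$, then by
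\eqref{eq:kohnen} the components with $Q(\nu)=\frac14$ and $Q(\nu)=\frac12$ are the series
$\sum c(m)q^{m/16}$ over $m\equiv12$ and $m\equiv8\pmod{16}$. So $\cH_0\ne0$ by (H).
We put $\cH=U\cH_0$ as in \S\ref{s:images}.

Let $\cW$ be the $\OO$-span of the restrictions to $z\in\Lambda\otimes\C$ of the
$\Lambda^2$-invariant elements of the modules $\cW(L_1\perp T)$, where $T$ runs over the
special lattices of rank $4b$. Each $L_1\perp T$ satisfies the assumptions of \S\ref{s:two}.

\begin{prop}\label{prop:reduction}
Let $H\in\cH$, $\psi\in\Theta_b$, $P\in R_{N-4b}$ and $\mu\in\{0,1\}$. Then
\[
 U(H\psi)\,P\,\vartheta_\mu\qquad\text{and}\qquad U\big(H(4\omega)\psi\big)\,P\,\vartheta_\mu
\]
are reductions modulo $\gl$ of elements of $\cW$.
\end{prop}
\begin{proof}
By linearity we may assume that $H=Uh_\nu$, that $P$ is a monomial, and that $\psi$ is the
series \eqref{eq:psi} for some $T$ and $\varphi$. Put $L=L_1\perp T$, and let $\beta\in T^\vee$.
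The lattices $L_{\nu+\beta,r}$ and $(L_1)_{\nu,\ell^2r}$ have the same determinant.
Over $\Z_p$ with $p\ne\ell$, the first is the orthogonal sum of the second and of hyperbolic
planes. The terms of \eqref{eq:kohnen} with $\ell\mid u$ vanish modulo $\ell$. Hence
\begin{equation}\label{eq:components}
 \phi_{L,\nu+\beta}\equiv\sum_{r+Q(\beta)\in\Z\hf}c_\nu(\ell^2r)\,q^r .
\end{equation}
The right-hand side is the part of $H(\omega/\ell)$ with exponents in $-Q(\beta)+\Z\hf$.

For $v\in L^\vee\hf$ let $\beta(v)$ be its class in $L^\vee\hf/L\hf=T^\vee/T$.
Averaging $\phi_L$ over translations of $z$ against a character, we can restrict the sum over
$v$ in $\phi_L$ to a class modulo $2^eL^\vee$. The transformation
$z\mapsto z+\lambda\omega$ with $\lambda\in L\hf$ replaces $v$ by $v+\lambda$ and does not
change the coefficient. It follows that $\cW(L)$ contains
\begin{equation}\label{eq:general}
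 \sum_{v\in L^\vee\hf}\tilde\varphi(v)\,\phi_{L,\nu+\beta(v)}(\omega)\,e(Q(v)\omega+(v,z))
\end{equation}
for every locally constant $\tilde\varphi:L\otimes\Q_2\to\OO$ of compact support.

We take for $\tilde\varphi$ the product of a lift of $\varphi$ and of the characteristic function
of a class in the dual of $\Lambda\perp A_1^{N-4b}$. Then \eqref{eq:general} is
$\Lambda^2$-invariant. We restrict it to $z\in\Lambda\otimes\C$. For a suitable class, the sum
over $L_1\hf$ gives $P\vartheta_\mu$. By \eqref{eq:components}, the sum over $T^\vee\hf$ is
congruent to the part of $(H\psi)(\omega/\ell)$ with exponents in $\Z\hf$. This part is
$U(H\psi)$, which proves the first assertion.

Applying $(\omega,z)\mapsto(4\omega,2z)$ to \eqref{eq:general}, we see that $\cW(L)$ also
contains the same series with $\phi_{L,\nu+\beta(v/2)}(4\omega)$ as coefficient, again for every
$\tilde\varphi$. This coefficient is congruent to the part of $H(4\omega/\ell)$ with exponents in
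$-Q(\beta(v))+\Z\hf$. The second assertion follows in the same way.
\end{proof}

\begin{theorem}\label{th:span}
Let $n\ge3$ and assume {\rm(H)}. Then the forms $f_B$ generate
$S^+_{k-\frac12}(\OO)$ as an $\OO$-module.
\end{theorem}
\begin{proof}
Let $\Phi$ be a Jacobi form of weight $\kappa+M/2$, of index $\Lambda$ and of $2$-power level.
We denote by $\Phi^\natural$ its average over $\SL_2(\Z/2^e\Z)$ for large $e$. The order of this
group is prime to $\ell$. By the $q$-expansion principle, averaging preserves integrality and
congruences. By Proposition~\ref{prop:two} we have $\Phi^\natural\in\cN$ for all $\Phi\in\cW$.

Let $\phi=f_0\vartheta_0+f_1\vartheta_1\in\cJ$. The reductions of $f_0$ and $f_1$ lie in
$S_{2k-1}$, and $2k-1=2\kappa+1+N$.

Suppose first that $N\ge6$. If $b=2$, then Propositions~\ref{prop:theta} and \ref{prop:large} give
\[
 U(\cH\Theta_2)R_{N-8}\supset S_{2\kappa+9}R_{N-8}=S_{2k-1}.
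\]
If $b=1$, we move two linear factors inside $U$. The products of $R_{2\ell+2}$ with $x^{2\ell}$,
$x^\ell y^\ell$ and $y^{2\ell}$ span $R_{4\ell+2}$. So the same propositions give
\[
 U(\cH\Theta_1)R_{N-4}\supset U(\cH R_{4\ell+2})R_{N-6}=S_{2k-1}.
\]
In both cases Proposition~\ref{prop:reduction} provides $\Phi\in\cW$ with $\Phi\equiv\phi$.
Hence $\Phi^\natural\equiv\phi$.

Suppose next that $N=4$. The form $f_0$ has integral exponents, so its reduction lies in
$S^0_{2\kappa+5}$. By Propositions~\ref{prop:four}, \ref{prop:theta} and \ref{prop:reduction}
there is $\Phi\in\cW$ with $\Phi\equiv2f_0\vartheta_0$. The representation of $\Mp_2(\Z)$ on the
span of $\vartheta_0$ and $\vartheta_1$ is irreducible. So Schur's lemma gives
$(2f_0\vartheta_0)^\natural=\phi$, and again $\Phi^\natural\equiv\phi$.

We have shown that $\cJ=\cN+\gl\cJ$. Since $\cJ$ is finitely generated, Nakayama's lemma gives
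$\cN=\cJ$.
\end{proof}

\begin{theorem}\label{th:main}
Let $n\ge3$, and let $h\in S^+_{k-n+\frac12}$ and $g\in S^+_{k-\frac12}$ be
non-zero eigenforms.
\begin{enumerate}
\item Assume {\rm(H)}. Then $\Omega_g^{-1}\cF_{h,g}$ has Fourier coefficients in
$\OO$ and is non-zero modulo $\gl$.
\item Without any assumption, $\cF_{h,g}$ is not identically zero.
For even $k$ it is therefore an eigenform with
\[
 L(s,\cF_{h,g})=L(s,g)\prod_{i=1}^{2n-3}L(s-i,h).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:lift} and Theorem~\ref{th:span}, the Fourier coefficients of $\cF_{h,g}$ generate
the $\OO$-module $\OO\,\Omega_g$. This proves (1).

For (2) we scale $h$ so that its coefficients are algebraic integers. It suffices to find one
$\ell$ for which (H) holds. Every large $\ell$ will do, provided that for $n=4$ and even $k$
we have $c(m)\ne0$ for some $m\equiv8\pmod{16}$. In that case $\kappa$ is even. So all twists of
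the Shimura correspondent of $h$ by positive fundamental discriminants $D$ have root number $1$.
By \cite[Theorem B]{FH} there is such a $D\equiv8\pmod{16}$ with non-zero central value. Then
$c(D)\ne0$ by \cite[Theorem 1]{KZ}. The last statement of (2) is now \cite[Theorem 8.3]{H}.
\end{proof}

\section{Examples}\label{s:examples}

Let $\kappa=6$. The space $S^+_{13/2}$ is spanned by
\[
 h_6=q-56q^4+120q^5-240q^8+9q^9+\cdots
\]
(see \cite{KZ}). Since $c(1)=1$ and $c(8)=-240$, condition (H) holds for all $\ell\ge13$ and all
$n\ge3$. So for every $n\ge3$ and every eigenform $g\in S^+_{n+11/2}$, the form
$\Omega_g^{-1}\cF_{h_6,g}$ is non-zero modulo every prime above every $\ell\ge13$. This includes
the Eisenstein prime $691$.

The next example shows that small primes must be excluded. Let $\kappa=10$, $n=3$ and $k=13$.
The space $S^+_{21/2}$ is spanned by $h=h_6(\omega)E_4(4\omega)$, and $h\equiv h_6\pmod5$.
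Since $u^9\equiv u^5\pmod5$, formula \eqref{eq:kohnen} shows that the Ikeda lifts of degree $12$
of $h$ and of $h_6$ are congruent modulo $5$. Hence every $f_B$ is congruent modulo $5$ to an
element of $S^+_{17/2}$. This space has dimension $1$, whereas $S^+_{25/2}$ has dimension $2$.
So the conclusion of Theorem~\ref{th:span} fails for $\ell=5$.

\end{document}
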